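\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand\At{{\widetilde A}}
\newcommand\Bt{{\widetilde B}}
\newcommand\Dt{{\widetilde D}}
\newcommand\lspan{\operatorname{span}}
\newcommand\Tr{\operatorname{Tr}}

\begin{document}

\title[Full amalgamated free products by counting multiplicities]{On full amalgamated free product C$^*$--algebras, by counting multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Armstrong, Dykema, Exel and Li gave two sufficient conditions for the natural map $A*_DB\to\At*_\Dt\Bt$ to be injective, and they determined when a full amalgamated free product of finite dimensional C$^*$--algebras is residually finite dimensional.
We give short proofs of all three results by a single device: two representations are glued along a common subspace by matching multiplicities on its complements.
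The proofs use no recursive dilation, no norm estimates and no earlier theorem about free products.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B$ be C$^*$--algebras with a common C$^*$--subalgebra $D$.
Their full amalgamated free product $A*_DB$ is the universal C$^*$--algebra generated by $*$--homomorphic images of $A$ and $B$ that coincide on $D$.
A $*$--representation of $A*_DB$ is therefore the same thing as a pair of $*$--representations of $A$ and $B$, on one Hilbert space, with the same restriction to $D$.
The following problem was studied by Armstrong, Dykema, Exel and Li~\cite{ADEL}.

\begin{ques}\label{ques:emb}
A commuting diagram of inclusions of C$^*$--algebras
\begin{equation}\label{eq:incl}
\begin{array}{ccccc}
\At&\supseteq&\Dt&\subseteq&\Bt\\
\cup&&\cup&&\cup\\
A&\supseteq&D&\subseteq&B
\end{array}
\end{equation}
induces a $*$--homomorphism $\lambda:A*_DB\to\At*_\Dt\Bt$.
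Which conditions on the diagram make $\lambda$ an embedding?
\end{ques}

They showed that each of the following is sufficient:
(i)~$D=\Dt$, a case due to G.K.~Pedersen~\cite{Pedersen};
(ii)~$A$ and $B$ are the ranges of conditional expectations on $\At$ and $\Bt$ that restrict to one and the same conditional expectation $\Dt\to D$.
From~(i) and a theorem of N.~Brown and K.~Dykema~\cite{BD}, they deduced a criterion, in terms of traces, for $A*_DB$ to be residually finite dimensional when $A$ and $B$ are finite dimensional.
We prove both embedding results in~\S\ref{sec:emb} and the criterion in~\S\ref{sec:rfd}, with no additional hypotheses.

Each time, we have representations of two algebras that agree over the amalgam on a common subspace, and we must enlarge them until they agree over the amalgam everywhere.
In~\cite{ADEL} the two representations are dilated in turn, infinitely often, and the resulting summands are rearranged.
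K.~Davidson and E.~Kakariadis~\cite[Lemma~2.1]{DK} organize this recursion by alternating words, for any number of algebras.
(They deduce~(i) from it, and~(ii) follows readily from their Theorem~3.2.)
Here a single direct summand is added on each side, and multiplicities are compared.
In~\S\ref{sec:emb} they match because they all equal one infinite cardinal.
In~\S\ref{sec:rfd} they match because of the traces.

Our Lemma~\ref{lem:glue} is, as a statement, the two--algebra case of~\cite[Lemma~2.1]{DK}, and is implicit in~\cite{ADEL}; it is the proof that is shortened.
The use of representations of very large multiplicity is an old idea, which we recall from B.~Blackadar's proof~\cite[Theorem~3.1]{B78} that $A$ and $B$ embed in $A*_DB$.
We claim no priority for the idea, nor for its application to Pedersen's case~(i).
The dilation in Proposition~\ref{prop:condexp} is also the first step in~\cite[Proposition~2.4]{ADEL} and in~\cite[Theorem~3.2]{DK}.

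\section{Embeddings of full free products}\label{sec:emb}

By a \emph{module} over a unital C$^*$--algebra $C$ we mean a Hilbert space with a unital $*$--representation of $C$.
Submodules are closed invariant subspaces, and isomorphisms are unitary.
For a cardinal $\kappa$, we write $\kappa X$ for the direct sum of $\kappa$ copies of a module $X$.
Let
\[
U_C=\bigoplus_\phi L^2(C,\phi)
\]
be the direct sum of the GNS modules of all the states of $C$.

\begin{lemma}\label{lem:absorb}
Let $D\subseteq A$ be a unital inclusion and let $X$ be a $D$--module.
For every sufficiently large cardinal $\kappa$, there is an isomorphism of $D$--modules
\[
X\oplus\kappa U_A\cong\kappa U_D.
\]
\end{lemma}
\begin{proof}
Each state $\phi$ of $D$ extends to a state $\tilde\phi$ of $A$, and $L^2(D,\phi)$ is a $D$--submodule of $L^2(A,\tilde\phi)$.
Hence $U_A\cong U_D\oplus W$ for some $D$--module $W$.
Let $\kappa$ be infinite and at least as large as $\dim X$ and $\dim W$.
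Then $X\oplus\kappa W$ is a direct sum of at most $\kappa$ cyclic modules, so it is isomorphic to $\bigoplus_\phi m_\phi L^2(D,\phi)$ with all $m_\phi\le\kappa$.
Therefore
\[
X\oplus\kappa U_A\cong\bigoplus_\phi(m_\phi+\kappa)L^2(D,\phi)=\kappa U_D.\qedhere
\]
\end{proof}

Let $A\supseteq D\subseteq B$ be unital inclusions, let $H_A$ be an $A$--module, let $H_B$ be a $B$--module, and let $V$ be a $D$--submodule of both.
A \emph{gluing} of $H_A$ and $H_B$ along $V$ is an $A*_DB$--module $K$, together with an isometric $A$--module map $H_A\to K$ and an isometric $B$--module map $H_B\to K$ that coincide on $V$.

To obtain a gluing, it is enough to enlarge $H_A$ to an $A$--module $R_A$ and $H_B$ to a $B$--module $R_B$ so that
\begin{equation}\label{eq:match}
R_A\ominus V\cong R_B\ominus V\qquad\text{as $D$--modules.}
\end{equation}
Indeed, adding the identity map of $V$ gives a $D$--module isomorphism $u:R_A\to R_B$.
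Take $K=R_A$, let $b\in B$ act as $u^*bu$, and embed $H_B$ by $u^*$.

\begin{lemma}\label{lem:glue}
A gluing of $H_A$ and $H_B$ along $V$ always exists.
\end{lemma}
\begin{proof}
Put $R_A=H_A\oplus\kappa U_A$ and $R_B=H_B\oplus\kappa U_B$.
For large $\kappa$, Lemma~\ref{lem:absorb} shows that both sides of~\eqref{eq:match} are isomorphic to $\kappa U_D$.
\end{proof}

Taking $H_A$ and $H_B$ faithful and $V=0$, we recover the fact that $A$ and $B$ embed in $A*_DB$.

Now consider the diagram~\eqref{eq:incl}, where nothing is assumed to be unital, and fix a faithful $*$--representation $\pi$ of $A*_DB$ on a Hilbert space $H$.
Our aim is the following:
\begin{itemize}
\item[$(*)$] to represent $\At$ and $\Bt$ on a Hilbert space containing $H$, so that the two representations agree on $\Dt$, and so that $A$ and $B$ act on the vectors of $H$ as they do under $\pi$.
\end{itemize}
In the resulting representation of $\At*_\Dt\Bt$ we will have $\lambda(x)h=\pi(x)h$ for all $x\in A*_DB$ and $h\in H$, so $\lambda$ will be injective.
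In proving~$(*)$ we may adjoin a new unit to each of the six algebras, let it act on $H$ as the identity, and restrict to the original algebras at the end.
Conditional expectations then extend to unital completely positive maps (see~\cite[\S2.2]{BO}).
So in the next two proofs, all inclusions, representations and expectations are taken to be unital.

\begin{prop}[{\cite{Pedersen}, \cite[Proposition~2.2]{ADEL}}]\label{prop:same}
If $D=\Dt$ in~\eqref{eq:incl}, then $\lambda$ is injective.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:absorb} to $A\subseteq\At$, with $X=H$ and with $X=0$.
For large $\kappa$ it gives $H\oplus\kappa U_\At\cong\kappa U_\At$ as $A$--modules, so $H$ is an $A$--submodule of an $\At$--module.
Likewise, $H$ is a $B$--submodule of a $\Bt$--module.
Gluing these two modules along the $D$--module $H$ gives~$(*)$.
\end{proof}

For case~(ii) we use Stinespring's theorem~\cite{St}: if $\Phi:C\to B(H)$ is unital and completely positive, then there is a $C$--module containing the Hilbert space $H$ in which $\langle ch,h'\rangle=\langle\Phi(c)h,h'\rangle$ for all $c\in C$ and $h,h'\in H$.

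\begin{prop}[{\cite[Proposition~2.4]{ADEL}}]\label{prop:condexp}
In~\eqref{eq:incl}, let $E_A:\At\to A$ and $E_B:\Bt\to B$ be conditional expectations onto $A$ and $B$ that have a common restriction $E_D:\Dt\to D$.
Then $\lambda$ is injective.
\end{prop}
\begin{proof}
Let the $\At$--module $H_\At\supseteq H$ and the $\Bt$--module $H_\Bt\supseteq H$ be Stinespring dilations of $\pi\circ E_A$ and $\pi\circ E_B$.
For $a\in A$ and $h\in H$, the projection of $ah\in H_\At$ onto $H$ is $\pi(a)h$, while
\[
\|ah\|^2=\langle\pi(a^*a)h,h\rangle=\|\pi(a)h\|^2.
\]
Hence $ah=\pi(a)h$.
In the same way, $bh=\pi(b)h$ in $H_\Bt$ for $b\in B$.

In both modules we have
\[
\langle d_1h_1,d_2h_2\rangle=\langle\pi(E_D(d_2^*d_1))h_1,h_2\rangle,\qquad(d_1,d_2\in\Dt,\ h_1,h_2\in H).
\]
So $dh\mapsto dh$ identifies the two closed spans of $\Dt H$ as a single $\Dt$--module $V\supseteq H$.
Gluing $H_\At$ and $H_\Bt$ along $V$ gives~$(*)$.
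\end{proof}

\section{Finite dimensional gluings and residual finite dimensionality}\label{sec:rfd}

We call a C$^*$--algebra residually finite dimensional (r.f.d.) when each nonzero element survives in some finite dimensional $*$--representation.
M.-D.~Choi~\cite{Choi} established this property for full C$^*$--algebras of free groups, and R.~Exel and T.~Loring~\cite{EL} showed that it passes to full free products.
Brown and Dykema~\cite[Theorem~2.3]{BD} treated amalgamated free products of two matrix algebras with compatible traces; they reduce to abelian $D$ by passing to a corner, count ranks, and finish with norm estimates.
Theorem~\ref{thm:rfd} below was obtained in~\cite{ADEL} by embedding $A*_DB$ in such a product.
Q.~Li and J.~Shen~\cite{LS} later allowed infinite dimensional $A$ and $B$, and D.~Enders and T.~Shulman~\cite[Theorem~4.11]{ES} reproved their result by lifting methods.

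We prove Theorem~\ref{thm:rfd} directly, without the embedding results, the corners or the estimates.
The plan of cutting out a finite piece of a representation and completing it comes from~\cite{Choi,EL,BD}.
Choosing the piece so that the norm is attained exactly was done for free groups by T.~Fritz, T.~Netzer and A.~Thom~\cite[Lemma~2.7]{FNT}.
The passage to rational weights in the next proof is taken from~\cite{ADEL}.

\begin{lemma}\label{lem:fdglue}
Let $A\supseteq D\subseteq B$ be unital inclusions of finite dimensional C$^*$--algebras, and suppose $A$ and $B$ have faithful tracial states that agree on $D$.
If $H_A$ and $H_B$ are finite dimensional, then they have a finite dimensional gluing along any common $D$--submodule $V$.
\end{lemma}
\begin{proof}
Let $S_i$ and $T_j$ list the irreducible modules of $A$ and of $B$.
The two traces are $\sum_is_i\Tr_{S_i}$ and $\sum_jt_j\Tr_{T_j}$ with all $s_i,t_j>0$.
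Since they agree on $D$,
\begin{equation}\label{eq:lin}
\sum_is_i\dim(qS_i)=\sum_jt_j\dim(qT_j)
\end{equation}
for every minimal central projection $q$ of $D$.
This is a homogeneous linear system in $(s,t)$ with integer coefficients, so its solution space has a rational basis, and rational solutions are dense in it.
Thus it has a strictly positive rational solution and, after scaling, a solution in integers that are all as large as we please.
For such a solution, the modules
\[
R_A=\bigoplus_is_iS_i,\qquad R_B=\bigoplus_jt_jT_j
\]
contain copies of $H_A$ and $H_B$, respectively.
Subtracting $\dim(qV)$ from both sides of~\eqref{eq:lin} gives
\[
\dim q(R_A\ominus V)=\dim q(R_B\ominus V).
\]
These dimensions determine a $D$--module up to isomorphism, so~\eqref{eq:match} holds.
\end{proof}

\begin{thm}[{\cite[Theorem~4.2]{ADEL}}]\label{thm:rfd}
For unital inclusions $A\supseteq D\subseteq B$ of finite dimensional C$^*$--algebras, the following are equivalent:
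\begin{itemize}
\item[(a)] $A*_DB$ is residually finite dimensional;
\item[(b)] $A$ and $B$ have faithful tracial states that agree on $D$.
\end{itemize}
\end{thm}
\begin{proof}
Assume~(a).
Since $A$ and $B$ embed in $A*_DB$, each of their finitely many minimal central projections acts nontrivially on some finite dimensional $A*_DB$--module.
Both $A$ and $B$ act faithfully on the direct sum of these modules, and its normalized trace gives~(b).

Assume~(b), and let $x\in A*_DB$ be a finite sum of words in the elements of $A\cup B$.
The GNS construction, for a state taking the value $\|x\|^2$ at $x^*x$, gives an $A*_DB$--module $H$ and a unit vector $\xi\in H$ with $\|x\xi\|=\|x\|$.
Let $F\subseteq H$ be the finite set consisting of $\xi$ and the vectors $c_k\cdots c_1\xi$, where $c_\ell\cdots c_1$ is one of the words of $x$ and $1\le k\le\ell$.
Put
\[
V=\lspan DF,\qquad H_A=\lspan AF,\qquad H_B=\lspan BF.
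\]
By Lemma~\ref{lem:fdglue}, $H_A$ and $H_B$ have a finite dimensional gluing $K$ along $V$.
Let $\iota:V\to K$ be the common restriction of the two isometries.
If $c\in A\cup B$ and both $v$ and $cv$ lie in $V$, then $c\,\iota(v)=\iota(cv)$.
Applying this one letter at a time to the words of $x$, we get
\[
x\,\iota(\xi)=\iota(x\xi).
\]
Hence $x$ acts on $K$ with norm $\|x\|$.
Such elements $x$ are dense, so the direct sum of all finite dimensional representations of $A*_DB$ is isometric.
This proves~(a).
\end{proof}

\end{document}
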